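\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Distinct intersections in an intersecting family, above and below $n=6k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cI(\cF)$ be the set of intersections of two different members of an
intersecting family $\cF$ of $k$-subsets of $[n]$. Frankl, Kiselev and Kupavskii
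showed that the two-out-of-three family maximizes $|\cI(\cF)|$ for $n\ge50k^2$.
We prove this for $n\ge(6+o(1))k$, and show that $6$ cannot be replaced by
$4.107$. For smaller $n$, down to $2k+O(\log k)$, we show that an optimal family
misses a proportion $\exp(-\Theta(\log^2\frac n{n-2k}))$ of the sets of size less
than $k$. It follows that majority families are not always optimal, which answers
a question of the same authors.
\end{abstract}

\section{Introduction}

Let $n>2k\ge4$ and $[n]=\{1,\ldots,n\}$. A family of sets is \emph{intersecting}
if any two of its members meet. By the Erd\H os--Ko--Rado Theorem \cite{EKR}, no
intersecting family $\cF\subset\binom{[n]}k$ is larger than the family of all
$k$-sets through a fixed point. We are concerned instead with the size of
$$\cI(\cF):=\{F\cap F'\colon F,F'\in\cF,\ F\ne F'\}.$$
Here the central example is
$$\cA:=\Bigl\{A\in\binom{[n]}k\colon|A\cap[3]|\ge2\Bigr\}.$$
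The members of $\cI(\cA)$ are exactly the sets of size less than $k$ that meet
$[3]$.

\begin{theorem}[Frankl, Kiselev and Kupavskii \cite{FKK}]\label{th:old}
If $n\ge50k^2$ and $\cF\subset\binom{[n]}k$ is intersecting, then
$|\cI(\cF)|\le|\cI(\cA)|$.
\end{theorem}

Bhanja and Goswami \cite{BG} lowered the threshold to $k^{3/2+o(1)}$. Frankl and
Wang \cite{FW} treated cross-intersecting and $t$-intersecting families, and
intersections of one fixed size were counted earlier by Talbot \cite{Tb}. An
example in \cite{FKK} shows that the conclusion of Theorem \ref{th:old} fails for
$n<(3-\varepsilon)k$.

Our main result contains Theorem \ref{th:old} and applies as soon as
$n\ge6k+O(\sqrt k)$.

\begin{theorem}\label{th:main}
Suppose that $2\le k\le n/6-2\sqrt n$ and $\cF\subset\binom{[n]}k$ is
intersecting. Then
$$|\cI(\cF)|\le|\cI(\cA)|,$$
and the inequality is strict unless $\cF$ is contained in an isomorphic copy of
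$\cA$.
\end{theorem}

The constant $6$ is within a factor $1.47$ of the best possible one. To see this
we use the six-point design that Huang \cite{H} applied to the diversity problem.

\begin{proposition}\label{pr:design}
Let $2<\gamma<(15+\sqrt{93})/6=4.1072\ldots$ If $k$ is large enough and
$2k<n\le\gamma k$, then $|\cI(\cF)|>|\cI(\cA)|$ for some intersecting
$\cF\subset\binom{[n]}k$.
\end{proposition}

\begin{proof}
Let $\cF$ consist of the $k$-sets containing one of the pairwise intersecting
triples
$$123,\ 234,\ 345,\ 145,\ 125,\ 136,\ 146,\ 246,\ 256,\ 356.$$
Every pair and every singleton in $[6]$ is the intersection of two of these
triples. Hence $I\in\cI(\cF)$ if $|I\cap[6]|\ge2$ and $|I|\le k-1$, and also if
$|I\cap[6]|=1$ and $|I|\le k-2$. With $b_i=\binom{n-6}i$ we get
\begin{align*}
|\cI(\cF)|-|\cI(\cA)|&\ge\sum_{i<k}\binom{n-3}i-\sum_{i<k}b_i-6b_{k-2}\\
&=-3b_{k-2}+6b_{k-3}+7\sum_{i\le k-4}b_i.
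\end{align*}
Put $x=1/(\gamma-1)$. For fixed $j$ we have $b_{k-2-j}/b_{k-2}\ge x^j-o(1)$.
Finally, $-3+6x+7x^2/(1-x)=(x^2+9x-3)/(1-x)$ is positive by the choice of
$\gamma$.
\end{proof}

Our second result deals with the values of $n$ left out by Theorem \ref{th:main}.
Define the proportion of sets missed by an optimal family,
$$m(n,k):=1-\max_{\cF}|\cI(\cF)|\Big/\sum_{i<k}\binom ni,$$
where the maximum is over all intersecting $\cF\subset\binom{[n]}k$.

\begin{theorem}\label{th:small}
There are absolute constants $c_1,c_2>0$ such that for
$2k+8\log_2(2n)\le n\le7k$ and $r:=n/(n-2k)$,
$$\exp(-c_1\log^2r)\le m(n,k)\le\exp(-c_2\log^2r).$$
The upper bound holds for all $2k<n\le7k$.
\end{theorem}

For large $k$ the two theorems together cover all $n\ge2k+8\log_2(2n)$.

Section \ref{sec:2} contains some standard estimates and the main lemma (Lemma
\ref{lem:main}), which locates the three special points by means of a random
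partition of $[n]$ into six blocks. The theorems are proved in Sections
\ref{sec:3} and \ref{sec:4}. In Section \ref{sec:5} we answer a question from
\cite{FKK} and say what remains open.

\section{Preliminaries and the main lemma}\label{sec:2}

We write $Z+x$ for $Z\cup\{x\}$ and $\cG^{(\ell)}$ for the $\ell$-element members
of $\cG$. An \emph{upset} (\emph{downset}) is a family closed under taking
supersets (subsets). We denote by $\mu_p$ the distribution of a random subset
that contains each point independently with probability $p$. Two families are
\emph{cross-intersecting} if each member of one meets each member of the other.

Given an integer $N$, put
$$\Phi_\ell(w):=\begin{cases}(1+w)\binom N\ell&\text{if }-1\le w\le0,\\[2pt]
\binom N\ell+w\binom N{\ell-1}&\text{if }0\le w\le2.\end{cases}$$

\begin{lemma}\label{lem:KK}
Let $1\le\ell\le N$. If a downset $\cN$ (on any ground set) satisfies
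$|\cN^{(\ell)}|\ge\Phi_\ell(w)$, then $|\cN^{(\ell-1)}|\ge\Phi_{\ell-1}(w)$.
\end{lemma}

\begin{proof}
By the Kruskal--Katona Theorem \cite{Kr,Ka}, initial segments of the colex order
have the smallest shadow among families of $\ell$-sets of a given size. So it
suffices to bound the shadow of such a segment of size exactly $\Phi_\ell(w)$.
By double counting, the shadow of a uniform family on $[N]$ is at least as dense
in its level as the family itself. For $w\le0$ apply this to the segment, which
lies in $\binom{[N]}\ell$. For $w>0$ the segment consists of $\binom{[N]}\ell$
and of sets $G+(N+1)$ and $G+(N+2)$ with $G\in\binom{[N]}{\ell-1}$. Apply the
same fact to the two families of sets $G$.
\end{proof}

For an upset $\cG$ on an $N$-element set put
$$\delta_\ell(\cG):=|\cG^{(\ell)}|\Big/\binom N\ell,\qquad
\pi_s(\ell):=\binom\ell s\Big/\binom Ns.$$
We shall often use that $\binom N{i-1}\le\frac15\binom Ni$ for $i\le N/6$, and
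hence $\sum_{j\le i}\binom Nj\le\frac54\binom Ni$.

\begin{lemma}\label{lem:up}
Let $\cG$ be an upset on an $N$-element set.
\begin{itemize}
\item[\rm(i)] $\min\{1,\delta_\ell(\cG)/\pi_s(\ell)\}$ is non-decreasing in $\ell$
for $s\le\ell\le N$.
\item[\rm(ii)] For $i\le N/6$, at most $\frac54\binom Ni\delta_{2i}(\cG)$ sets are
proper subsets of members of $\cG^{(i)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta_\ell(\cG)/\pi_s(\ell)=|\cG^{(\ell)}|/\binom{N-s}{N-\ell}$. So (i)
is the case $w\le0$ of Lemma \ref{lem:KK}, applied to the complements with $N-s$
in place of $N$.

For (ii) let $\Delta(Z):=\min_{G\in\cG}|G\setminus Z|$. A set of size $i-j$ that
we count has $\Delta\le j$. The sets with $\Delta\le j$ form an upset, whose
density on level $i-j$ is at most its density on level $i$. Thus, for a uniformly
random $i$-set $Z$, the number in question is at most
$$\E\sum_{j\ge\Delta(Z)}\binom N{i-j}\le\frac54\,\E\binom N{i-\Delta(Z)}.$$
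Now add $i$ new random points to $Z$. If $\Delta(Z)=j\le i$, the result is in
$\cG$ with probability at least
$\binom ij/\binom{N-i}j\ge\binom N{i-j}/\binom Ni$. Averaging over $Z$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\cG,\cG'\subset2^V$, $\theta=\mu_{1/5}(\cG)$ and $\theta'=\mu_{1/5}(\cG')$.
\begin{itemize}
\item[\rm(i)] If $\cG,\cG'$ are cross-intersecting, then $\theta'\le(1-\theta)^7$.
\item[\rm(ii)] Place the points of $V$ independently and uniformly into
$Z_1,\ldots,Z_5$. Then $\Pr(Z_1\in\cG,\,Z_2\in\cG')\ge\theta\theta'-\frac1{16}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\cG'$ is an upset. Taking complements gives
$\mu_{4/5}(\cG')\le1-\theta$. If the intersection of seven independent
$\mu_{4/5}$-random sets is in $\cG'$, then so is each of them. As $(4/5)^7>1/5$,
we get $\theta'\le\mu_{4/5}(\cG')^7$.

(ii) The events $v\in Z_1$ and $v\in Z_2$ have correlation $-1/4$. Expand the
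indicator functions $f,f'$ of $\cG,\cG'$ in the orthonormal Fourier basis of
$\mu_{1/5}$. By the Cauchy--Schwarz inequality the probability is
$$\sum_{R\subset V}\Bigl(-\frac14\Bigr)^{|R|}\widehat f(R)\widehat{f'}(R)
\ge\theta\theta'-\frac14\sqrt{\theta(1-\theta)\theta'(1-\theta')}
\ge\theta\theta'-\frac1{16}.\qedhere$$
\end{proof}

From now on $\cJ\subset2^{[n]}$ is a maximal intersecting family containing the
given family $\cF$. It is an upset and contains exactly one set from each
complementary pair. The \emph{depth} $d(I)$ of $I\subset[n]$ is the least $j\ge1$
for which there are disjoint $A,B\subset[n]\setminus I$ with $|A|,|B|\le j$ and
$I\cup A,\,I\cup B\in\cJ$. If there is no such $j$, then $d(I)=\infty$. The family
$\cN_j:=\{I\colon d(I)>j\}$ is a downset, and
\begin{equation}\label{eq:miss}
\cN_j^{(k-j)}\cap\cI(\cF)=\emptyset.
\end{equation}

For $j=1,2$ we say that $I$ has \emph{type} $j$ if $d(I)=j$ and $|I|\le n-4$. For
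each such $I$ fix sets $A,B$ as above of size exactly $j$, and call them the
\emph{witnesses} of $I$. If $I$ has type 1, put $P(I):=A\cup B$. As $\cJ$ is
intersecting,
\begin{equation}\label{eq:pivot}
\text{every member of $\cJ$ meets $I$ or contains the pair $P(I)$.}
\end{equation}

\begin{lemma}\label{lem:config}
Let $I_1,I_2$ be disjoint sets of type 1, and write $P_i=P(I_i)$.
\begin{itemize}
\item[\rm(i)] Either $P_1\subset I_2$, or $P_2\subset I_1$, or $P_1=\{b,c\}$ and
$P_2=\{a,c\}$ with $a\in I_1$, $b\in I_2$.
\item[\rm(ii)] Let $I_3$ be of type 1 and disjoint from $I_1\cup I_2$. Up to
renumbering, the triple is either \emph{cyclic}, meaning $P_1\subset I_2$,
$P_2\subset I_3$, $P_3\subset I_1$, or \emph{triangular}, meaning $P_1=\{b,c\}$,
$P_2=\{a,c\}$, $P_3=\{a,b\}$ with $a\in I_1$, $b\in I_2$, $c\in I_3$. No set of
type 1 or 2 is disjoint from $I_1\cup I_2\cup I_3$.
\item[\rm(iii)] Call a pair \emph{crossing} if it meets both $I_1$ and $I_2$. A
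collection of pairwise disjoint sets of type 2, all disjoint from $I_1\cup I_2$,
has at most three members. If it has three, then two of them have only crossing
witnesses.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that neither inclusion holds, and take $c\in P_2\setminus I_1$.
Applying \eqref{eq:pivot} to $I_2+c\in\cJ$ gives $P_1\subset I_2+c$, so
$c\in P_1$. Applying it to $I_1+c$ gives $P_2\subset I_1+c$.

(ii) If, say, $P_1\subset I_2$, then $P_1$ misses $I_3$. So (i) forces
$P_3\subset I_1$, and in the same way $P_2\subset I_3$. If there is no inclusion,
the last alternative of (i) holds for all three pairs, and the triple is
triangular.

Let $A$ be a witness of a set disjoint from $I_1\cup I_2\cup I_3$. This union
contains all the $P_i$. So by \eqref{eq:pivot}, for each $i$, the set $A$ meets
$I_i$ or equals $P_i$. Since $|A|\le2$, it is one of the $P_i$. In the cyclic case
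this is impossible: $P_1$, for example, misses $I_3$ and differs from $P_3$. In
the triangular case no two of the $P_i$ are disjoint, whereas the two witnesses
are.

(iii) If two members of the collection miss each other's witnesses, then each
witness of one meets each witness of the other. In that case
\begin{equation}\label{eq:match}
\text{their witnesses form two different perfect matchings of one 4-set.}
\end{equation}
Let $\Gamma$ be the graph whose edges are $P_1$, $P_2$ and the crossing pairs.
Call a member \emph{free} if it misses $P_1\cup P_2$. By \eqref{eq:pivot} the
witnesses of a free member are edges of $\Gamma$. Thus \eqref{eq:match} holds for
any two free members.

If $P_1\subset I_2$ and $P_2\subset I_1$, then all members are free, so there are
at most three. Three members give a $K_4$ in $\Gamma$. Its vertex set must be
$P_1\cup P_2$, so two of its matchings consist of crossing pairs.

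Otherwise every cycle of $\Gamma$ through $P_1$ or $P_2$ is odd. Indeed, in the
last case of (i) it consists of $P_1$, $P_2$ and a path of crossing pairs from $a$
to $b$. If $P_1\subset I_2$ and $P_2\not\subset I_1$ (or vice versa), then $P_2$
has an end of degree one, so the cycle consists of $P_1$ and an even path. Hence
all 4-cycles consist of crossing pairs. As these pairs form a bipartite graph,
there are at most two free members, and if there are two, then their witnesses are
crossing.

So we are done unless two members $I,I'$ are not free. By symmetry we then have
$P_1\subset I_2$ and $P_2=\{x,x'\}$ with $x\in I$, $x'\in I'$. Suppose that there
is a third member $I''$. It is free. By \eqref{eq:pivot} for $I_1$, its witnesses
differ from $P_2$, so they lie in $I_1\cup I_2$. A witness of $I$ either equals
$P_1$ or meets both $I_1$ and $I_2+x'$, so it misses $I''$. Thus \eqref{eq:match}
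holds for $I,I''$, and likewise for $I',I''$. All six witnesses now lie in
$I_1\cup I_2$, so \eqref{eq:match} holds for $I,I'$ as well. We obtain a $K_4$ in
which every edge other than $P_1$ is crossing. This is impossible, because $K_4$
minus an edge is not bipartite.
\end{proof}

We come to the main lemma. Let $\alpha_j$ be the $\mu_{1/6}$-measure of the family
of sets of type $j$.

\begin{lemma}\label{lem:main}
Suppose that $36\alpha_1+6\alpha_2>K:=14.298$. Then there are distinct
$a,b,c\in[n]$ such that, on the ground set $Y:=[n]\setminus\{a,b,c\}$, the upset
$$\cH:=\{Z\subset Y\colon Z+b\in\cJ\text{ or }Z+c\in\cJ\}$$
satisfies $\mu_{4/5}(\cH)<0.409$.
\end{lemma}

\begin{proof}
Place the points of $[n]$ independently and uniformly into six blocks
$I_1,\ldots,I_6$, and let $X$ be the number of blocks of type 1. Give a block of
type 2 weight $\frac12$ if there are two blocks that both meet each of its
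witnesses, and weight $1$ otherwise. Given the block, its expected weight is
$1-\frac12\cdot\frac45\cdot\frac2{25}=\frac{121}{125}$. Let $W$ be the total
weight and $S:=6X+\frac{125}{121}W$. Then $\E S=36\alpha_1+6\alpha_2>K$.

By Lemma \ref{lem:config} we have $X\le3$, with $W=0$ if $X=3$ and $W\le2$ if
$X=2$. Also $W\le6-X$. Therefore $S<K$ if $X=0$, and
$$\frac{S-K}X\le-3.132,\ \ -0.115,\ \ 1.234\qquad
\text{for }X=1,\,2,\,3\text{ respectively}.$$
Sharing $S-K$ equally among the blocks of type 1 and using symmetry, we find a set
of type 1 such that $(S-K)/X$ has positive expectation conditioned on $I_1$ being
this set. Fix this $I_1$, and let $y_i$ be the conditional probability that $X=i$.
Then $1.234y_3>0.115y_2+3.132y_1$ and $y_1+y_2+y_3=1$, whence
\begin{equation}\label{eq:y}
y_3>0.085+2.23y_1.
\end{equation}

Let $P(I_1)=\{a,b\}$ and $V:=[n]\setminus(I_1\cup\{a,b\})$. Below, measure means
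$\mu_{1/5}$ on $2^V$. Let $\cE$, $\cE_a$, $\cE_b$ consist of those $Z\subset V$
for which $Z$, $Z+a$, $Z+b$, respectively, has type 1. Denote their measures by
$\rho,\theta,\theta'$, and assume by symmetry that $\theta\ge\theta'$. Let $\tau$
be the probability in Lemma \ref{lem:cross}(ii) for $\cE_a,\cE_b$.

By Lemma \ref{lem:config}(ii), two disjoint sets of type 1 that miss $I_1$ cover
$\{a,b\}$ between them. So $\cE$ is intersecting, and it contains at most one part
of any partition of $V$ into five parts. Also $\cE$ and $\cE_a$ are
cross-intersecting. Hence
\begin{equation}\label{eq:rho}
\rho\le\min\{1/5,\,(1-\theta)^7\}.
\end{equation}

With probability $4/5$ the points $a,b$ fall into different blocks. Given this,
$X=3$ has probability $\tau$, while $X=1$ has probability at least
$$z:=\max\{0,\ 1-\theta-\theta'+\tau-3\rho\}.$$
Suppose next that they fall into the same block, say $I_2$. Then $X=3$ requires
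one of the other four blocks to be in $\cE$, which has probability at most
$4\rho$. It also requires a cyclic triple, so that $P(I_2)$ lies inside one of
these four blocks. Given $I_2$, this has probability at most $1/4$. Thus
$y_1\ge\frac45z$ and $y_3\le\frac45(\tau+\min\{\rho,\frac1{16}\})$, and
\eqref{eq:y} gives
\begin{equation}\label{eq:tau}
\tau+\min\{\rho,1/16\}>0.106+2.23z.
\end{equation}

\begin{claim}\label{cl:theta}
We have $\theta>0.6$ and $\theta+\theta'>1.099$.
\end{claim}

\begin{proof}
Using $2.23z\ge z$ in \eqref{eq:tau} we obtain
\begin{equation}\label{eq:sum}
\theta+\theta'+3\rho+\min\{\rho,1/16\}>1.106,
\end{equation}
so $2\theta+3\rho>1.04$. By \eqref{eq:rho}, $\theta>0.22$. The convex function
$2\theta+3(1-\theta)^7$ is below $1.03$ at $0.22$ and at $0.5$, so $\theta>0.5$.

Next, \eqref{eq:tau} implies $2.23(\theta+\theta')-1.23\tau+7.69\rho>2.336$.
Substituting first $\tau\ge\theta\theta'-\frac1{16}$, and then $\theta'\le\theta$
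and \eqref{eq:rho}, we get
$$4.46\theta-1.23\theta^2+7.69(1-\theta)^7>2.259.$$
The left side increases on $[0.5,1]$ and is below $2.25$ at $0.6$. Hence
$\theta>0.6$ and $\rho<0.4^7<0.0017$. Now \eqref{eq:sum} gives the second
inequality.
\end{proof}

Give $Z\in\cE_a$ the \emph{label} $P(Z+a)\setminus\{b\}$, and give $Z'\in\cE_b$
the label $P(Z'+b)\setminus\{a\}$. If $Z\cap Z'=\emptyset$, then the triple
$I_1,Z+a,Z'+b$ is triangular. So the two labels are the same singleton in $I_1$.
The members of $\cE_a$ with a given label form a \emph{class}.

\begin{claim}\label{cl:label}
Some class has measure greater than $0.591$.
\end{claim}

\begin{proof}
Suppose not. A division of the labels into two groups splits $\cE_a$ into parts of
measures $x,x'$, and $\cE_b$ into corresponding parts of measures $u,u'$. Lemma
\ref{lem:cross}(i) applies, in either order, to the pair $x,u'$ and to the pair
$x',u$. Put $\psi(t):=t+(1-t)^7$, which is convex on $[0,1]$.

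If all classes have measure at most $2\theta/3$, we can choose the groups so that
$x,x'\in[\theta/3,2\theta/3]$. Then $(x,x')$ lies in the polygon defined by
$x,x'\in[\frac15,\frac23]$ and $x+x'\le1$. Up to symmetry its vertices are
$(\frac15,\frac15)$, $(\frac23,\frac15)$ and $(\frac23,\frac13)$. Checking these
gives $\theta+\theta'\le\psi(x)+\psi(x')<1.08$.

Otherwise let the first group consist of the label of the largest class. Then
$0.4<x\le0.591$ and $0.009<x'<x/2<0.3$. By convexity, $x+u'\le\psi(x)<0.593$. From
$(1-u)^7\ge x'>0.009>0.51^7$ we get $u<0.49$. If $u\le0.2$, then $x'+u<0.5$. If
$0.2<u<0.49$, then $x'+u\le\psi(u)<0.5$, again by convexity. So
$\theta+\theta'<1.093$.

Both cases contradict Claim \ref{cl:theta}.
\end{proof}

Let $\cC$ be the class given by Claim \ref{cl:label}. As $\theta'>0.099>0.409^7$,
some member of $\cC$ is disjoint from a member of $\cE_b$. So the label of $\cC$
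is $\{c\}$ with $c\in I_1$. Thus $Z+a+b\in\cJ$ and $Z+a+c\in\cJ$ for every
$Z\in\cC$, and $\cC,\cH$ are cross-intersecting. Note that $V\subset Y$. A
$\mu_{4/5}$-random set $R\subset Y$ satisfies $V\setminus R\in\cC$ with
probability greater than $0.591$, and in that case $R\notin\cH$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:3}

An intersecting graph is a star or a triangle, which settles $k=2$. Let $k\ge3$
and suppose that $|\cI(\cF)|\ge|\cI(\cA)|$. It suffices to show that $\cF$ is
contained in a copy of $\cA$. Put $N:=n-3$. The hypothesis gives $n>144$, and
hence $n>6k+144$.

\begin{lemma}\label{lem:transfer}
We have $36\alpha_1+6\alpha_2>14.298$.
\end{lemma}

\begin{proof}
By \eqref{eq:miss} and our assumption,
\begin{equation}\label{eq:few}
|\cN_1^{(k-1)}|+|\cN_2^{(k-2)}|\le\sum_{i<k}\binom Ni
\le\binom N{k-1}+\Bigl(1+\frac{5\lambda}4\Bigr)\binom N{k-2},
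\end{equation}
where $\lambda:=\binom N{k-3}/\binom N{k-2}\le\frac15$. As $\cN_2\subset\cN_1$, we
can write $|\cN_j^{(k-1)}|=\Phi_{k-1}(w_j)$ with $-1\le w_2\le w_1\le\frac54$. By
Lemma \ref{lem:KK}, $|\cN_2^{(k-2)}|\ge\Phi_{k-2}(w_2)$.

Put $\varphi(w):=\min\{w,w/5\}$. We claim that
\begin{equation}\label{eq:phi}
5\varphi(w_1)+\varphi(w_2)\le1/4.
\end{equation}
This is clear if $w_1\le0$. If $w_2\le0<w_1$, then \eqref{eq:few} gives
$w_1+w_2\le5\lambda/4\le1/4$. If $w_2>0$, it gives $w_1+\lambda w_2\le5\lambda/4$,
and dividing by $5\lambda\le1$ yields $w_1+w_2/5\le1/4$.

For $k-1\le\ell\le N$ we have $|\cN_j^{(\ell)}|\le\Phi_\ell(w_j)$, since otherwise
Lemma \ref{lem:KK} would give $|\cN_j^{(k-1)}|>\Phi_{k-1}(w_j)$. By the binomial
theorem, these levels of $\cN_j$ have total $\mu_{1/6}$-measure at most
$(5/6)^3(1+\varphi(w_j))$. By Chernoff's bound, the sets of size below $k-1$ or
above $n-4$ have measure at most $e^{-12}+n^36^{3-n}<10^{-5}$. Using
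\eqref{eq:phi} we conclude that
\begin{align*}
36\alpha_1+6\alpha_2&=36-30(1-\alpha_1)-6(1-\alpha_1-\alpha_2)\\
&\ge36-\frac{125}{216}\Bigl(36+\frac64\Bigr)-36\cdot10^{-5}>14.298.\qedhere
\end{align*}
\end{proof}

Take $a,b,c,Y$ and $\cH$ from Lemma \ref{lem:main}. We may assume that
$\{a,b,c\}=[3]$. First we show that
\begin{equation}\label{eq:light}
\delta_{2k}(\cH)<\pi_4(2k).
\end{equation}
Otherwise $\delta_\ell(\cH)\ge\pi_4(\ell)$ for all $\ell\ge2k$, by Lemma
\ref{lem:up}(i). Now $\pi_4(\ell)$ is the density of the $\ell$-sets containing
four given points, and $2k\le N/3$. Hoeffding's inequality then gives
$\mu_{4/5}(\cH)\ge(4/5)^4-e^{-0.4N}>0.409$, a contradiction.

It remains to compare the intersections gained and lost with respect to $\cA$.
Finishing with the Kruskal--Katona Theorem in this way is customary for
intersecting families, cf.\ \cite{Ku}. Put
\begin{gather*}
\cG:=\{Z\subset Y\colon Z+a\in\cJ\},\qquad M:=N-k+2,\\
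U:=\binom N{k-2}=\binom NM,\qquad g:=\delta_M(\cG),\qquad h:=\delta_M(\cH).
\end{gather*}
Note that $M\ge5k+3$. By \eqref{eq:light} and Lemma \ref{lem:up}(i),
\begin{equation}\label{eq:h}
\delta_\ell(\cH)\le h\binom\ell4\Big/\binom M4\qquad\text{for }4\le\ell\le2k.
\end{equation}

\begin{lemma}\label{lem:gain}
We have $|\cI(\cF)\setminus\cI(\cA)|\le(g+0.8h)U$, with strict inequality if
$g>0$.
\end{lemma}

\begin{proof}
We count the sets $I=F\cap F'$ contained in $Y$. Suppose first that one of $F,F'$
meets $[3]$ in $\emptyset$, $\{b\}$ or $\{c\}$. Then $I$ is a proper subset of a
member of $\cH^{(k)}$. By Lemma \ref{lem:up}(ii) and \eqref{eq:h}, the number of
such $I$ is at most
$$\frac54\binom Nk\frac{\binom{2k}4}{\binom M4}h
=\frac{5(2k-1)(2k-3)}{(M-2)(M-3)}\,hU\le0.8hU.$$

In the remaining case $F$ and $F'$ meet $[3]$ in $\{a\}$ and $\{b,c\}$. Then
$|I|\le k-2$, and $I$ is a proper subset of a member of $\cG^{(k-1)}$. If
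$g<\pi_2(M)$, the two parts of Lemma \ref{lem:up} bound the number of such $I$ by
$$\frac54\binom N{k-1}\frac{\binom{2k-2}2}{\binom M2}g=\frac{5(2k-3)}{2(M-1)}\,gU,$$
and the last fraction is less than $1$. If $g\ge\pi_2(M)$, then $g\ge(5/6)^2>5/8$.
When $|I|=k-2$ we have $I+b+c\in\cF$, and so $Y\setminus I\notin\cG$. There are at
most $U/4$ smaller subsets of $Y$. So the number of sets $I$ is at most
$(1-g)U+U/4<gU$.
\end{proof}

\begin{lemma}\label{lem:loss}
We have $|\cI(\cA)\setminus\cI(\cF)|\ge(g+0.838h)U$.
\end{lemma}

\begin{proof}
Call $Z\in\binom Y{k-2}$ \emph{exceptional} if $Z+y\in\cH$ for some
$y\in Y\setminus Z$. Let $\ell:=\lfloor3k/2\rfloor\ge4$. A random $\ell$-element
superset of an exceptional set is in $\cH$ with probability at least
$(\ell-k+2)/M\ge k/(2M)$. By \eqref{eq:h}, the number of exceptional sets is at
most
$$\frac{2M}k\Bigl(\frac{3k}{2M}\Bigr)^4hU\le0.081hU.$$

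Suppose that $Z$ is not exceptional. Then $Z+b\in\cI(\cF)$ requires both $Z+a+b$
and $Z+b+c$ to be in $\cF$. Similarly, $Z+c\in\cI(\cF)$ requires both $Z+a+c$ and
$Z+b+c$. So if $Y\setminus Z\in\cG$, then neither $Z+b$ nor $Z+c$ is in
$\cI(\cF)$. If $Y\setminus Z\in\cH$, then at least one of them is not. Summing over
$Z$, we find at least $(g+h)U-2\cdot0.081hU$ members of
$\cI(\cA)\setminus\cI(\cF)$.
\end{proof}

Since $|\cI(\cF)|\ge|\cI(\cA)|$, Lemmas \ref{lem:gain} and \ref{lem:loss} force
$g=h=0$. Then the upsets $\cG$ and $\cH$ have no member of size at most $k$. Hence
every $F\in\cF$ has at least two points in $[3]$, that is, $\cF\subset\cA$. \qed

\section{The proof of Theorem \ref{th:small}}\label{sec:4}

Note that $7/5\le r\le n$. Comparison with a geometric series of ratio $k/(n-k)$
gives
\begin{equation}\label{eq:top}
\sum_{i<k}\binom ni\le r\binom n{k-1}.
\end{equation}

\begin{proof}[Proof of the lower bound]
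Let $t$ be the least positive integer with $2^t\ge4r(t+1)$. Then $t=O(\log r)$,
and $2^t\le n$ because $n-2k\ge8\log_2(2n)$. Split $[n]$ as evenly as possible
into two halves, and each half into $2^{t-1}$ \emph{cells}. Every cell has at most
$2n/2^t$ points.

A \emph{test set} is a set obtained from one of the halves by deleting at most
$t+1$ cells and adding at most $t$ cells. There are at most $2^{2t(t+1)}$ test
sets, and each has size at least $\lfloor n/2\rfloor-n/(2r)\ge k-1$.

\begin{claim}
Some test set belongs to $\cN_1$.
\end{claim}

\begin{proof}
Let $H$ be the half that is not in $\cJ$. For $Z\subset H$, let $\cC(Z)$ be the
set of cells $C$ with $Z\cup C\in\cJ$. These cells lie in the other half. Start
with $Z=H$. As long as $\cC(Z)\ne\emptyset$ and some cell $D\subset Z$ satisfies
$|\cC(Z\setminus D)|\le|\cC(Z)|/2$, delete such a $D$ from $Z$. This stops after at
most $t$ steps, so the final $Z$ is a test set.

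Suppose that $Z\notin\cN_1$. Then $Z+y,Z+y'\in\cJ$ for two distinct points
$y,y'\notin H$, and in particular $\cC(Z)\neq\emptyset$. So for each of the at
most $2^{t-1}$ cells $D\subset Z$, the set $\cC(Z\setminus D)$ contains more than
half of $\cC(Z)$. It is therefore missed by $t-1$ independent random members of
$\cC(Z)$ with probability less than $2^{1-t}$. Hence there are at most $t-1$ cells
that include a member of every $\cC(Z\setminus D)$.

Let $Q$ be the union of $Z$, these cells, and the cells of $y$ and $y'$. Then
$Q\setminus\{x\}\in\cJ$ for every $x\in Q$. For $x\in Z$ this follows from the
choice of the cells, and for $x\notin Z$ the set contains $Z+y$ or $Z+y'$. As
$\cJ$ is intersecting, adding one point to the test set $[n]\setminus Q$ never
gives a member of $\cJ$. So this set is in $\cN_1$.
\end{proof}

Now apply a uniformly random permutation of $[n]$ to the cells. Each test set
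becomes a uniformly random set of a fixed size at least $k-1$. As $\cN_1$ is a
downset, it contains that set with probability at most
$|\cN_1^{(k-1)}|/\binom n{k-1}$. By the claim, this ratio is at least
$2^{-2t(t+1)}$. With \eqref{eq:miss} and \eqref{eq:top} we get
$m(n,k)\ge2^{-2t(t+1)}/r=\exp(-O(\log^2r))$.
\end{proof}

The construction below combines the tribes of Ben-Or and Linial \cite{BL}, chosen
at random as by Talagrand \cite{Tg}, with Erd\H os's observation \cite{E} that
small sets in a random tournament are dominated. Galicza \cite{G} used two
opposing systems of tribes for a related purpose, namely to create pivotal
coordinates.

\begin{proof}[Proof of the upper bound]
The family $\cI(\cA)$ contains all sets of size less than $k$ through the point
$1$, so $m(n,k)\le1-\frac{k-1}{2n}\le\frac{27}{28}$. We may therefore assume that
$r$ is large. Put
$$s:=\lfloor r^{1/3}\rfloor,\qquad L:=\lfloor2^ss^{-1/3}\rfloor,\qquad
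t:=\lceil\tfrac13\log_2s\rceil.$$
Choose, uniformly and independently, sets $T_1,\ldots,T_L\in\binom{[n]}s$ and a
tournament on $[L]$. Let $\cG$ consist of those $G\subset[n]$ for which there is
an $i$ such that $T_i\subset G$ and $i$ beats every $j$ with
$T_j\cap G=\emptyset$. This is an upset. It is intersecting, since two disjoint
members would give two indices that beat each other. Let $\cF:=\cG^{(k)}$.

Fix $I$ with $n/2-n/s\le|I|<k$, and let $R:=\{j\colon T_j\cap I=\emptyset\}$. Each
$j$ is in $R$ with probability at most $(\frac12+\frac1s)^s\le e^22^{-s}$. Hence
$$\Pr(|R|\ge t)\le(e^2s^{-1/3})^t=\exp(-\Omega(\log^2s)).$$
Condition on $R$, and suppose that $|R|<t$. Split $[n]\setminus I$ into two parts
$V_1,V_2$ of size at least $n/4$. Independently for each $i\notin R$, the
probability that $T_i$ has $s-1$ points in $I$ and one in $V_1$, and that $i$
beats all of $R$, is at least
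$$\frac s4\Bigl(\frac12-\frac2s\Bigr)^{s-1}2^{-|R|}=\Omega(s^{2/3}2^{-s}).$$
So, except with probability $\exp(-\Omega(s^{1/3}))$, there is $x_1\in V_1$ with
$I+x_1\in\cG$, and likewise $x_2\in V_2$ with $I+x_2\in\cG$. Since $n>2k$, these
two sets extend to members of $\cF$ whose intersection is $I$. Thus
$\Pr(I\notin\cI(\cF))\le\exp(-\Omega(\log^2r))$.

The smaller sets are negligible. Indeed, $k-1\ge n/2-n/(2s)$, and
$\binom n{i-1}\le(1-\frac1s)\binom ni$ for $i\le n/2-n/(2s)$. As $n\ge s^3$, the
number of sets of size below $n/2-n/s$ is at most
$$s\Bigl(1-\frac1s\Bigr)^{n/(2s)-1}\binom n{k-1}\le e^{-\Omega(s)}\binom n{k-1}.$$
Taking expectations completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:5}

Frankl, Kiselev and Kupavskii \cite{FKK} asked whether the maximum of $|\cI(\cF)|$
is always attained by one of the majority families
$$\cB_p:=\Bigl\{B\in\binom{[n]}k\colon|B\cap[2p-1]|\ge p\Bigr\},\qquad1\le p\le k.$$
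The answer is no. At least $1/8$ of all $(k-1)$-sets avoid $[3]$, and none of
these is in $\cI(\cB_1)$. For $p\ge2$, two disjoint sets avoiding $[3]$ cannot
both have at least $p-1$ points in $[2p-1]$. So at least half of these
$(k-1)$-sets lie in no member of $\cB_p$. By \eqref{eq:top}, every $\cI(\cB_p)$
misses a proportion at least $1/(16r)$ of the sets of size less than $k$. Comparing
with Theorem \ref{th:small}, there is an absolute constant $\varepsilon_0>0$ such
that no $\cB_p$ is optimal when $2k<n\le(2+\varepsilon_0)k$.

\medskip

Write $n_0(k)$ for the least integer such that $\cA$ is optimal for all
$n\ge n_0(k)$. Theorem \ref{th:main} and Proposition \ref{pr:design} give
$$\Bigl(\frac{15+\sqrt{93}}6-o(1)\Bigr)k\le n_0(k)\le6k+O(\sqrt k).$$
We have not been able to close this gap. We conjecture that the lower bound is
asymptotically correct.

\medskip

The order of $\log m(n,k)$ also remains open when $n-2k$ is of smaller order than
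$\log k$. For $n=2k$ and $k\ge14$ it is shown in \cite{FKK} that all non-empty
sets of size less than $k$ can occur as intersections.

\end{document}
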